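\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\XR}{X_{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Voronoi's conjecture and six facets]
{On Voronoi's conjecture: a reduction to six facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parallelohedron of arbitrary dimension is shown to be an affine image of a Voronoi cell if and only if any six of its facets are perpendicular to their facet vectors in some Euclidean metric. The proof uses a construction of linear sections which are again parallelohedra. Voronoi's conjecture is also verified for $d$-dimensional tilings with at most $2d-2$ tiles at each vertex.
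\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a lattice of rank $d$, and let $P\subset\XR$ be a convex polytope whose $X$-translates tile the space face to face. Such a polytope is called a \emph{parallelohedron}. Each facet of $P$ is shared with one translate $P+t$, and $t$ is its \emph{facet vector}. Voronoi \cite{Vor} conjectured that $P$ is always the Voronoi cell of $X$ for some Euclidean metric. Equivalently, there should be one metric in which all the facets are perpendicular to their facet vectors. There may be as many as $2(2^d-1)$ facets. We prove that they can be tested six at a time, whatever the dimension.

\begin{mainthm}
A parallelohedron is the Voronoi cell of its lattice for some Euclidean metric if and only if for any six of its facets there is a Euclidean metric, which may depend on them, in which these six are perpendicular to their facet vectors.
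\end{mainthm}

The question has a meaning for degenerations of abelian varieties. In the maximally degenerate case, the canonical limit of Alexeev and Nakamura \cite{AN} is built from the fan over a Voronoi decomposition, and these limits lead to the compactification of $A_g$ in \cite{Ale}. Their central fibers have a single $0$-dimensional torus orbit, because the periods permute the maximal Voronoi cells transitively. Voronoi's conjecture says that this transitivity alone characterizes Voronoi decompositions among periodic polyhedral decompositions.

The conjecture is known for $d\le4$ (Delone \cite{Del}) and for $d=5$ (Garber \cite{Gar}). In arbitrary dimension it is known for primitive parallelohedra, i.e., those with $d+1$ tiles at each vertex \cite{Vor}, for those with three tiles at each $(d-2)$-face (Zhitomirskii \cite{Zhi}), for zonotopes (Erdahl \cite{Erd}), and for $3$-irreducible parallelohedra (Ordine \cite{Ord}). Garber, Gavrilyuk and Magazinov \cite{GGM} gave a topological sufficient condition.

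The earlier results closest to ours are the criteria in terms of a canonical scaling of the facets, which go back to Voronoi; see Deza and Grishukhin \cite{DG} and \cite[\S2]{GGM}. They require a certain product of positive numbers to equal $1$ along closed chains of facets of unrestricted length. We enlarge the class of chains and then bound their length by six. There are two ingredients.
\begin{enumerate}
\item Fix a direction, and intersect the linear hyperplanes parallel to those facets which are transversal to it. The section of $P$ by the resulting subspace is again a parallelohedron, and its facet vectors are facet vectors of $P$. This needs no metric and holds for every $P$. It is a counterpart, for sections, of Venkov's theorem on projections \cite{Ven59}.
\item In a Voronoi parallelohedron every chain of facets has a shortcut. This is a form of Magazinov's theorem on crosses \cite[Theorems 1.2, 1.3]{Mag}. We include a short proof by descent.
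\end{enumerate}
The part of a long minimal chain that is far from its starting point lies in a section as in (i). By induction the section is Voronoi, and (ii) shortens the chain.

In Section~\ref{sec:add} we show that three facets suffice if the tiling has at least one primitive vertex. We also observe that the criterion of \cite{GGM} and Alexander duality extend Voronoi's theorem from $d+1$ to $2d-2$ tiles at a vertex.

We do not prove Voronoi's conjecture. Whether the condition on six facets holds for every parallelohedron remains open. What follows from the theorem is that any counterexample, in any dimension, is detected by a matrix of size at most $6\times6$.

\section{Parallelohedra and Voronoi decompositions}

\begin{notation}
$X\simeq\bZ^d$ is a lattice in $\XR=X\otimes\bR$, and $P$ is a $d$-dimensional convex polytope such that the \emph{tiles} $P+y$, $y\in X$, cover $\XR$, have disjoint interiors, and meet in common faces. By Minkowski's theorem \cite{Min}, $P$ is centrally symmetric. We assume that $P=-P$. Faces of dimension $d-2$ are called \emph{ridges}.
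\end{notation}

\begin{defn}
Let $R\subset X$ be the set of $t$ for which $F_t=P\cap(P+t)$ is a facet of $P$. The reflection $p\mapsto t-p$ exchanges $P$ and $P+t$. Hence $F_t$ is symmetric about $t/2$, and $F_{-t}=F_t-t$. Let $n_t\in\XR^*$ be the linear function equal to $1/2$ on $F_t$. Thus
\[
 n_t(t)=1,\qquad n_{-t}=-n_t,\qquad
 P=\{x\mid n_t(x)\le 1/2\text{ for all }t\in R\}.
\]
\end{defn}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $s,t\in R$ and $s\ne\pm t$, then $|n_t(s)|<1$.
\item There are $c_t>0$ such that $x=\sum_{t\in R}c_t\,n_t(x)\,t$ for all $x\in\XR$. In particular, $R$ spans $\XR$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $s/2$ is in the relative interior of $F_s$, so it lies on neither $F_t$ nor $F_{-t}$. This gives (i).

For (ii), choose an auxiliary metric, and write the outer unit conormal of $F_t$ as $\rho_tn_t$ with $\rho_t>0$. For $\ell\in\XR^*$ apply the divergence theorem to the vector field $p\mapsto\ell(p)x$ on $P$. Since $F_t$ has centroid $t/2$, we get
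\[
 \ell(x)\vol P=\sum_{t\in R}\rho_t\,n_t(x)\vol(F_t)\,\ell(t)/2.
\]
This holds for all $\ell$, which proves (ii).
\end{proof}

We will use the classical description of the tiling near a ridge; see \cite{Ven54,McM}, and \cite[\S1]{GGM} for a summary.

\begin{thm}\label{thm:ridges}
For every ridge $G$ of the tiling one of the following holds.
\begin{enumerate}
\item $G$ lies in exactly three tiles and three facets, and no two of these facets are parallel.
\item $G$ lies in exactly four tiles and four facets. The facets form two pairs. The two facets of each pair lie in one hyperplane, on opposite sides of $G$.
\end{enumerate}
\end{thm}

We call $G$ \emph{$3$-valent} or \emph{$4$-valent} accordingly.

\begin{defn}
We say that $P$ \emph{is Voronoi} if there is a positive definite symmetric bilinear form $B$ on $\XR$ such that $P$ is the set of points that are at least as $B$-close to $0$ as to any other element of $X$. In this case $F_t$ lies in the bisector of $0$ and $t$, so
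\begin{equation}\label{eq:normal}
 n_t=B(t,\cdot)/B(t,t).
\end{equation}
For an arbitrary positive definite $B$, equation \eqref{eq:normal} says exactly that $F_t$ is perpendicular to $t$.
\end{defn}

\section{Scaling data}

In this section we express the Voronoi property through the numbers $n_s(t)$, which do not depend on any metric.

\begin{defn}
A subset $S\subset R$ is \emph{symmetrizable} if there are weights $\lambda_s>0$, $s\in S$, such that
\[
 \lambda_s\,n_s(t)=\lambda_t\,n_t(s)\qquad\text{for all }s,t\in S.
\]
\end{defn}

The next lemma is a version of the criteria in \cite{DG}.

\begin{lem}\label{lem:sym}
$P$ is Voronoi if and only if $R$ is symmetrizable.
\end{lem}

\begin{proof}
If $P$ is Voronoi, take $\lambda_t=B(t,t)$. Conversely, given the weights, set
\[
 B\Big(\sum a_ss,\ \cdot\ \Big)=\sum a_s\lambda_sn_s .
\]
If $\sum a_ss=0$, then the value of the right side at $t\in R$ is $\lambda_tn_t(\sum a_ss)=0$. Since $R$ spans, $B$ is a well defined bilinear form, and it is symmetric. By Lemma~\ref{lem:basic}(ii),
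\[
 B(x,x)=\sum_{t\in R}c_t\lambda_t\,n_t(x)^2>0\qquad\text{for }x\ne0.
\]
Now $P$ is defined by the inequalities $2B(t,x)\le B(t,t)$, $t\in R$, so it contains the Voronoi cell of $B$. Both polytopes tile with the lattice $X$. Hence they have the same volume and coincide.
\end{proof}

\begin{defn}
Assume that every two-element subset of $R$ is symmetrizable, i.e., that $n_s(t)$ and $n_t(s)$ are always both zero or of the same sign. We say that $s$ and $t$ are \emph{linked} if $n_s(t)\ne0$. This relation is reflexive and symmetric. Linked facets need not meet.

A \emph{chain} of length $m\ge0$ is a sequence $t_0,\dots,t_m$ in $R$ whose consecutive terms are linked. It is \emph{closed} if $t_m=t_0$. Its \emph{gain} is the positive number
\[
 \prod_{i=0}^{m-1}\frac{n_{t_i}(t_{i+1})}{n_{t_{i+1}}(t_i)}.
\]
The word is taken from \cite{GGM}, where consecutive facets are required to share a $3$-valent ridge.
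\end{defn}

Gains multiply under concatenation and are inverted when a chain is reversed.

\begin{lem}\label{lem:gain}
Under this assumption, $S\subset R$ is symmetrizable if and only if every closed chain in $S$ has gain $1$.
\end{lem}

\begin{proof}
If the weights exist, a chain from $s$ to $t$ has gain $\lambda_t/\lambda_s$. Conversely, choose a base point in each chain-connected component of $S$, and let $\lambda_t$ be the gain of any chain in $S$ from the base point to $t$.
\end{proof}

\section{Reduction to six facets}

\subsection{Sections of a parallelohedron}

\begin{setup}
Here $P$ is an arbitrary parallelohedron. For a nonzero vector $x\in\XR$ put
\[
 \cN(x)=\{t\in R\mid n_t(x)\ne0\},\qquad
 W(x)=\bigcap_{t\in\cN(x)}\ker n_t .
\]
Since $P$ is bounded, $\cN(x)$ is nonempty. Hence $W(x)$ is a proper subspace. For $t\in R$ put
\[
 X_t=X\cap\ker n_t,\qquad H_t=\{n_t=1/2\},\qquad U_t=F_t+X_t .
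\]
Every facet of the tiling parallel to $F_t$ is an $X$-translate of $F_t$. So $U_t$ is the union of all facets of the tiling contained in the hyperplane $H_t$. It is a closed set.
\end{setup}

\begin{lem}\label{lem:sheet}
If $t\in\cN(x)$, then $U_t+W(x)=U_t$.
\end{lem}

\begin{proof}
Let $0\ne w\in W(x)$. We first show that every $3$-valent ridge $G$ of a facet in $U_t$ is parallel to $w$. The three facets at $G$ are translates of $F_t,F_a,F_b$ for some $a,b\in R$. The functions $n_t,n_a,n_b$ are pairwise independent and lie in the $2$-dimensional space of linear functions constant on $G$. As $n_t(x)\ne0$, one of $n_a(x),n_b(x)$ is nonzero, say the first. Then $n_t(w)=n_a(w)=0$ by the definition of $W(x)$, so $G$ is parallel to $w$.

Consider the faces $E\subset H_t$ of the tiling which either have dimension at most $d-3$, or are ridges parallel to $w$. There are countably many of them, and each $E+\bR w$ has dimension at most $d-2$. Therefore, for a dense set of points $p\in U_t$, the line $L=p+\bR w\subset H_t$ misses all of them.

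For such a line, a point of $L\cap U_t$ lies in the relative interior either of a facet in $U_t$ or of a $4$-valent ridge of such a facet. In both cases $U_t$ contains a neighborhood of this point in $H_t$; in the second case this is Theorem~\ref{thm:ridges}(ii). So $L\cap U_t$ is nonempty, open and closed in $L$, and $L\subset U_t$. Taking the closure, we get $U_t+\bR w\subset U_t$.
\end{proof}

\begin{thm}\label{thm:section}
Let $W=W(x)$ and assume that $W\ne0$.
\begin{enumerate}
\item If a tile $P+y$ meets $W$, then $y\in W$.
\item $P\cap W$ is a parallelohedron in $W$ with the lattice $X\cap W$.
\item Its set of facet vectors is $R\cap W$, and the linear function corresponding to $t\in R\cap W$ is $n_t|_W$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $t\in\cN(x)$. The convex set $P$ contains $F_t$ and $F_t-t$, so it contains the prism $F_t+[-t,0]$. This prism is a neighborhood of $0$, because $t/2$ is in the relative interior of $F_t$. We have
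\[
 U_t+[-t,0]\ \subset\ P+X_t .
\]
By Lemma~\ref{lem:sheet} the left side is invariant under translation by $W$, so it is a neighborhood of $W$. A tile which meets $W$ therefore has an interior point in $P+X_t$, and must be one of the tiles $P+y$ with $n_t(y)=0$. As this holds for all $t\in\cN(x)$, we obtain (i).

By (i), $W$ is covered by the polytopes $(P+y)\cap W=(P\cap W)+y$ with $y\in X\cap W$. In particular, $X\cap W$ has full rank in $W$. Since $0$ is an interior point of $P$, the polytope $P\cap W$ has full dimension in $W$, and its relative interior lies in the interior of $P$. So these translates have disjoint relative interiors. They meet in common faces, because a face of a tile meets $W$ in a face of the section. This proves (ii).

If $t\in R\cap W$, then $W$ contains the point $t/2$ of the relative interior of $F_t$, and $n_t|_W\ne0$. Hence $F_t\cap W$ is a facet of $P\cap W$, with facet vector $t$ and linear function $n_t|_W$. Conversely, any facet of $P\cap W$ lies in some $F_t$, $t\in R$. Then $P+t$ meets $W$, so $t\in W$ by (i), and the facet is $F_t\cap W$.
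\end{proof}

\begin{cor}
Suppose that there are nonzero vectors $x,y$ such that every facet of $P$ is parallel to $x$ or to $y$. Then there are two facet vectors with the same property.
\end{cor}

\begin{proof}
The assumption says that $y\in W(x)$. By the theorem, $W(x)$ contains some $t\in R$. Every facet is parallel to $x$ or to $t$, so $x\in W(t)$. By the theorem again, $W(t)$ contains some $s\in R$.
\end{proof}

\subsection{Chains in the Voronoi case}

In this subsection $P$ is Voronoi for a form $B$, and $\|v\|^2=B(v,v)$. By \eqref{eq:normal}, two facet vectors are linked exactly when they are not orthogonal. The \emph{cost} of a finite sequence $z_1,\dots,z_k$ in $R$ is $\sum\|z_i\|^2$. There are only finitely many sequences of cost below a given bound.

\begin{lem}\label{lem:cost}
Every $v\in X$ can be written as $v=\sum_{i\in I}z_i$, with $z_i\in R$, so that for every subset $J\subset I$
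\[
 \sum_{i\in J}\|z_i\|^2\le\Big\|\sum_{i\in J}z_i\Big\|^2 .
\]
\end{lem}

\begin{proof}
If $v\ne0$, then $v/2$ is not in the interior of $P$, since otherwise $P$ and $P+v$ would overlap. So $B(z,v)\ge\|z\|^2$ for some $z\in R$, that is,
\[
 \|v-z\|^2+\|z\|^2\le\|v\|^2 .
\]
By induction on the norm, every $v\in X$ is the sum of a sequence in $R$ of cost at most $\|v\|^2$. Choose a sequence with sum $v$ of minimal cost. If the inequality failed for some $J$, the terms indexed by $J$ could be replaced by cheaper ones with the same sum.
\end{proof}

The following statement is a form of \cite[Theorems 1.2, 1.3]{Mag}.

\begin{lem}\label{lem:shortcut}
Let $\alpha,\beta\in\XR^*$. Suppose that there is a chain $v_1,\dots,v_k$ with $\alpha(v_1)\ne0$ and $\beta(v_k)\ne0$. Then there is $z\in R$ with $\alpha(z)\ne0$ and $\beta(z)\ne0$.
\end{lem}

\begin{proof}
Call such a sequence a chain from $\alpha$ to $\beta$. Choose one of minimal cost, and suppose that $k\ge2$. Put $\gamma=\beta$ if $k=2$, and $\gamma=B(v_3,\cdot)$ if $k>2$. By minimality, there is no chain from $\alpha$ to $\gamma$ of cost less than
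\[
 C=\|v_1\|^2+\|v_2\|^2 ,
\]
since it could be substituted for $v_1,v_2$. In particular $\alpha(v_2)=0$ and $\gamma(v_1)=0$, while $\alpha(v_1)\ne0$ and $\gamma(v_2)\ne0$.

Changing the sign of $v_2$ if necessary, assume that $B(v_1,v_2)>0$. Then $v=v_1-v_2$ satisfies
\[
 \|v\|^2<C,\qquad \alpha(v)\ne0,\qquad \gamma(v)\ne0.
\]
Write $v=\sum_{i\in I}z_i$ as in Lemma~\ref{lem:cost}. Join two indices if the corresponding vectors are linked, and let $I_1,\dots,I_q$ be the connected components of $I$. Put
\[
 w_j=\sum_{i\in I_j}z_i,\qquad C_j=\sum_{i\in I_j}\|z_i\|^2 .
\]
The $w_j$ are mutually orthogonal. Hence
\begin{equation}\label{eq:components}
 C_j\le\|w_j\|^2=B(w_j,v),\qquad \sum_jC_j<C .
\end{equation}
Any two vectors of the $j$-th component are joined by a chain of cost at most $C_j$.

Choose $j$ and $l$ with $\alpha(w_j)\ne0$ and $\gamma(w_l)\ne0$. If $j=l$, we get a chain from $\alpha$ to $\gamma$ of cost at most $C_j<C$, which is impossible. So $j\ne l$, and therefore $C_j<\|v_1\|^2$ or $C_l<\|v_2\|^2$.

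Suppose that $C_j<\|v_1\|^2$. Then $z_i\ne\pm v_1$ for $i\in I_j$, so $B(z_i,v_1)<\|z_i\|^2$ by Lemma~\ref{lem:basic}(i). Summing and using \eqref{eq:components}, we find
\[
 B(w_j,v_1)<C_j\le B(w_j,v_1)-B(w_j,v_2).
\]
Thus some vector of the $j$-th component is linked to $v_2$. We obtain a chain from $\alpha$ to $\gamma$ which runs through this component and ends with $v_2$. Its cost is at most $C_j+\|v_2\|^2<C$, a contradiction.

If $C_l<\|v_2\|^2$, the same argument gives $-B(w_l,v_2)<C_l\le B(w_l,v)$, so $B(w_l,v_1)\ne0$. Then there is a chain from $\alpha$ to $\gamma$ which starts with $v_1$ and runs through the $l$-th component. Its cost is at most $\|v_1\|^2+C_l<C$, again a contradiction. Hence $k=1$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For a parallelohedron $P$ of any dimension the following are equivalent.
\begin{enumerate}
\item $P$ is Voronoi.
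\item For every $S\subset R$ with $|S|\le6$ there is a Euclidean metric in which $F_t$ is perpendicular to $t$ for all $t\in S$.
\item Every $S\subset R$ with $|S|\le6$ is symmetrizable.
\item For $s,t\in R$ the numbers $n_s(t)$ and $n_t(s)$ are both zero or of the same sign, and for $3\le m\le6$ and all $t_1,\dots,t_m\in R$ one has
\[
 n_{t_1}(t_2)\,n_{t_2}(t_3)\cdots n_{t_m}(t_1)
 =n_{t_2}(t_1)\,n_{t_3}(t_2)\cdots n_{t_1}(t_m).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from \eqref{eq:normal}. For (iii)$\Rightarrow$(iv), multiply the relations defining the weights around the cycle. We prove (iv)$\Rightarrow$(i) by induction on $d$, the case $d=1$ being trivial.

By Lemmas~\ref{lem:sym} and~\ref{lem:gain} we must show that every closed chain has gain $1$. Suppose not, and let
\[
 t_0,\ t_1,\ \dots,\ t_m=t_0
\]
be a closed chain of minimal length with gain different from $1$. By (iv), $m\ge7$. Put $W=W(t_0)$.

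We claim that $t_i\in W$ for $3\le i\le m-3$. Otherwise there is $t\in R$ with $n_t(t_0)\ne0$ and $n_t(t_i)\ne0$. Then
\[
 (t_0,t_1,\dots,t_i,t,t_0)\qquad\text{and}\qquad
 (t_0,t,t_i,t_{i+1},\dots,t_m)
\]
are closed chains of lengths $i+2<m$ and $m-i+2<m$. The product of their gains is the gain of the original chain. This contradicts minimality and proves the claim.

In particular $0<\dim W<d$. By Theorem~\ref{thm:section}, $P\cap W$ is a parallelohedron with the facet vectors $R\cap W$ and the same numbers $n_s(t)$ as $P$. So it satisfies (iv), and by induction it is Voronoi.

Apply Lemma~\ref{lem:shortcut} to $P\cap W$, the chain $t_3,\dots,t_{m-3}$, and the linear functions
\[
 \alpha=n_{t_2}|_W,\qquad \beta=n_{t_{m-2}}|_W .
\]
We obtain $z\in R\cap W$ linked to both $t_2$ and $t_{m-2}$. The closed chains
\[
 (t_0,t_1,t_2,z,t_{m-2},t_{m-1},t_0)\qquad\text{and}\qquad
 (t_2,t_3,\dots,t_{m-2},z,t_2)
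\]
have lengths $6$ and $m-2$, so both have gain $1$. But the product of their gains is again the gain of the original chain. This contradiction completes the proof.
\end{proof}

\section{Additions}\label{sec:add}

\subsection{When three facets suffice}

The sections of Theorem~\ref{thm:section} are needed because a general parallelohedron has no obvious set of facets from which to read off the metric. When there is such a set, linear algebra gives a better bound.

\begin{lem}
Suppose that there are $t_1,\dots,t_d\in R$ such that $n_{t_1},\dots,n_{t_d}$ are linearly independent and all $n_{t_i}(t_j)$ are nonzero. This is the case if the tiling has a primitive vertex. Then $P$ is Voronoi if and only if every $S\subset R$ with $|S|\le3$ is symmetrizable.
\end{lem}

\begin{proof}
Only sufficiency needs a proof. Put $\lambda_i=n_{t_1}(t_i)/n_{t_i}(t_1)$. The condition for $\{t_1,t_i,t_j\}$ shows that these weights symmetrize $\{t_1,\dots,t_d\}$. Every $t\in R$ is linked to some $t_i$, and we put $\lambda_t=\lambda_in_{t_i}(t)/n_t(t_i)$. By the condition for $\{t,t_i,t_j\}$,
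\[
 \lambda_t\,n_t(t_j)=\lambda_j\,n_{t_j}(t)\qquad\text{for all }j.
\]
If $\sum a_jt_j=0$, it follows that $\sum a_j\lambda_jn_{t_j}$ vanishes on $R$, so all $a_j=0$. Thus $t_1,\dots,t_d$ is a basis, and $B(t_j,\cdot)=\lambda_jn_{t_j}$ defines a symmetric form. The displayed relations say that $B(t,\cdot)=\lambda_tn_t$ for all $t\in R$. Hence $R$ is symmetrizable, and Lemma~\ref{lem:sym} applies.

It remains to check the hypothesis at a primitive vertex $v$ of $P$. The $d$ other tiles at $v$ are the $P+t_i$, where $F_{t_1},\dots,F_{t_d}$ are the facets of $P$ through $v$, and the $n_{t_i}$ are independent. For $i\ne j$, the ridge $F_{t_i}\cap F_{t_j}$ is $3$-valent, since a fourth tile would be an extra tile at $v$. So $t_i-t_j\in R$. Lemma~\ref{lem:basic}(i) gives $n_{t_i}(t_i-t_j)<1$, i.e., $n_{t_i}(t_j)>0$.
\end{proof}

\subsection{Vertices of small valence}

We use the following theorem of Garber, Gavrilyuk and Magazinov \cite[\S4]{GGM}. Let $Z\subset\partial P$ be the union of the closed $4$-valent ridges of $P$. If $\partial P\setminus Z$ is connected and $H_1(\partial P\setminus Z,\bZ)=0$, then $P$ is Voronoi.

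\begin{thm}\label{thm:valence}
Let $d\ge3$. Then $P$ is Voronoi in each of the following cases:
\begin{enumerate}
\item every vertex of $P$ lies on at most $d-3$ of the $4$-valent ridges of $P$;
\item every vertex of the tiling lies in at most $2d-2$ tiles.
\end{enumerate}
\end{thm}

\begin{proof}
(i) If $Z$ is empty, then $\partial P\setminus Z$ is a sphere of dimension at least $2$, and the criterion applies. Otherwise $d\ge4$. The ridges are convex, so $Z$ is homotopy equivalent to the nerve of its covering by them. A nonempty intersection of ridges contains a vertex of $P$. Hence the nerve has dimension at most $d-4$. Alexander duality in the $(d-1)$-sphere $\partial P$ gives
\[
 \widetilde H_i(\partial P\setminus Z,\bZ)\simeq\widetilde H^{\,d-2-i}(Z,\bZ)=0
 \qquad\text{for }i=0,1,
\]
and the criterion applies again.

(ii) Suppose that a vertex $v$ of $P$ lies on $\rho$ of the $4$-valent ridges of $P$. Then $v$ lies in $P$, in at least $d$ tiles which meet $P$ in a facet, and in $\rho$ further tiles which meet $P$ exactly in these ridges. So $1+d+\rho\le2d-2$, and we are in case (i).
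\end{proof}

\section{Examples}

\begin{exmp}
Theorem~\ref{thm:main} depends on the tiling property: for symmetric polytopes with a marked point on each facet there is no bound independent of $d$. Let $d\ge3$, let $e_i$, $i\in\bZ/d$, be a basis, and define linear functions by
\[
 n_i(e_i)=1,\qquad n_i(e_{i+1})=\varepsilon,\qquad n_{i+1}(e_i)=2\varepsilon,
\]
the other values being zero. For small $\varepsilon>0$ the inequalities $|n_i|\le1/2$ define a parallelepiped, and $\pm e_i/2$ are relative interior points of its facets.

Set $B(e_i,\cdot)=2^{-i}n_i$ for $1\le i\le d-1$, and take $B(e_d,e_d)$ large. This defines a positive definite symmetric form in which the first $d-1$ pairs of facets are perpendicular to their marked vectors. By cyclic symmetry the same can be done for any $d-1$ pairs. It cannot be done for all $d$ pairs, since the closed chain $e_1,\dots,e_d,e_1$ has gain $2^{-d}$.
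\end{exmp}

\begin{exmp}
The theorems of Voronoi, Zhitomirskii and Ordine forbid certain local configurations of tiles. Theorem~\ref{thm:valence} allows any prescribed Delaunay cell once $d$ is large.

Let $X_0$ be a Euclidean lattice of rank $k$, and let $q$ be a positive definite quadratic form on $\bZ^{d-k}$ whose Delaunay cells are simplices. On $X_0\oplus\bZ^{d-k}$ consider the form
\[
 (a,b)\mapsto\|a+Cb\|^2+Nq(b),
\]
where $C$ is a generic linear map and $N\gg0$. Every Delaunay cell of $X_0$ remains a Delaunay cell.

The squared distance to $X_0$ is bounded. So for large $N$ the vertices of any Delaunay cell project to vertices $b_0,\dots,b_r$ of a Delaunay simplex of $q$, where $r\le d-k$. The vertices over $b_j$ form a Delaunay cell of $X_0$, of some dimension $k_j$, and there are at most $2^{k_j}$ of them. The dual Voronoi faces, translated by the vectors $Cb_j$, have a common point. For generic $C$ they meet transversally, so $\sum k_j\le k$. The total number of vertices is therefore at most
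\[
 r+1+\sum_j(2^{k_j}-1)\le d-k+2^k .
\]
This is at most $2d-2$ as soon as $d\ge2^k-k+2$.
\end{exmp}

\end{document}
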